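\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\G}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cF}{\mathcal F}
\newcommand{\pr}{\mathbb P}
\newcommand{\ex}{\mathbb E}
\newcommand{\Po}{\operatorname{Po}}
\newcommand{\Bin}{\operatorname{Bin}}
\newcommand{\eps}{\varepsilon}
\newcommand{\D}{\mathbf D}
\newcommand{\bv}{\mathbf v}
\newcommand{\sr}{\mathsf r}
\newcommand{\tO}{\widetilde O}

\title{Sandwiching below the logarithmic barrier: random regular graphs inside sparse Erd\H{o}s--R\'enyi graphs and their cores}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
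\maketitle

\begin{abstract}
The Kim--Vu sandwich theorem compares $\G(n,d)$ with $\G(n,p)$ for $p\sim d/n$ when $d\gg\log n$. For smaller $d$ it fails, because $\G(n,p)$ has vertices of atypical degree. We show that this is the only obstruction. For all large $d$, constant or growing, the sandwich with $p=(1\pm\eps)d/n$ exists after a proportion $e^{-\Omega(\eps^2d)}$ of the vertices is discarded, with a failure probability that vanishes as $d\to\infty$. Moreover, a uniformly random $d$-regular graph on almost all vertices appears in $\G(n,c/n)$ once $c$ exceeds the $(d+2)$-core threshold by $O(\log d)$. For large fixed $d$, the $(d+1)$-core has, subject to parity, a $d$-factor with any prescribed almost sure property of random $d$-regular graphs.
\end{abstract}

\section{Introduction}

Let $\G(n,d)$ be a uniformly random $d$-regular graph on $[n]$, where $dn$ is even, and let $\G(n,p)$ be the Erd\H{o}s--R\'enyi graph. For a degree sequence $\D=(D_v)$ with even sum, the configuration model $\cP(\D)$ of Bollob\'as~\cite{Bol} gives each vertex $v$ a bin of $D_v$ points. It then chooses a uniformly random perfect matching of the points, called a pairing, and contracts the bins. We use the same symbol for the pairing and its multigraph, and write $\cP(n,d)$ when all degrees equal $d$. Conditioned on being simple, $\cP(n,d)$ is $\G(n,d)$; see~\cite{Wor}. An event holds a.a.s.\ if its probability tends to one as $n\to\infty$.

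Kim and Vu~\cite{KV} conjectured that $\G(n,d)$ lies between two Erd\H{o}s--R\'enyi graphs of almost the same density whenever $d\gg\log n$. After work of Dudek, Frieze, Ruci\'nski and \v{S}ileikis~\cite{DFRS} and of Gao, Isaev and McKay~\cite{GIM1,GIM2}, this was proved by Behague, Il'kovi\v{c} and Montgomery.

\begin{prop}[\cite{BIM}]\label{p:KV}
For every $\eps>0$ there is $C$ such that for $d\ge C\log n$ there are $p_*,p^*=(1\pm\eps)d/n$ and a coupling of $G_*\sim\G(n,p_*)$, $G\sim\G(n,d)$ and $G^*\sim\G(n,p^*)$ in which a.a.s.\ $G_*\subseteq G\subseteq G^*$.
\end{prop}

Smaller degrees were treated by Gao, Isaev and P\'erez-Gim\'enez~\cite{GIP}, who passed through the configuration model and unions of perfect matchings. For $d=O(\log n)$ they embedded $\G(n,d)$ in $\G(n,p)$ with $p=O(\log n/n)$. For $d=o(\log n)$ and even $n$ they reached $p=(1+\eps)\log n/n$. Isolated vertices force such a density on every spanning embedding, including the hitting-time version conjectured in~\cite{BIM}. For $d=o(\log n)$ the host is therefore denser than $\G(n,d)$ by an unbounded factor, and these couplings do not apply to $\G(n,c/n)$ with bounded $c$.

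In that regime, what has been studied is the existence of \emph{some} regular subgraph. The $k$-core of a graph is its largest subgraph of minimum degree at least $k$. Put
\[
\pi_k(\lambda)=\pr(\Po(\lambda)\ge k-1),\qquad c_k=\min_{\lambda>0}\frac{\lambda}{\pi_k(\lambda)}=k+(1+o_k(1))\sqrt{k\log k}.
\]

\begin{prop}[\cite{PSW}]\label{p:core}
Fix $k\ge3$ and $c>0$. The $k$-core of $\G(n,c/n)$ is a.a.s.\ empty if $c<c_k$, and a.a.s.\ has linear order if $c>c_k$.
\end{prop}

Following Bollob\'as, Kim and Verstra\"ete~\cite{BKV}, it was shown for large $d$ that, subject to parity, a $d$-factor exists in the $(d+2)$-core~\cite{PVW} and even in the $(d+1)$-core~\cite{CM}. The best bound on the threshold for a $d$-regular subgraph is in~\cite{MMP}. These results give no information on the distribution of the subgraph.

We show that the subgraph can be taken uniformly random, and that the sandwich theorem holds for all large degrees once the atypical vertices are set aside.

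\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that the following holds for $C\le d\le\log^5n$ and $C\sqrt{(\log d)/d}\le\eps\le1$. There are a coupling $(G_*,G,G^*)$ and random sets $U_*\subseteq U\subseteq[n]$ such that
\[
G_*\sim\G(n,(1-\eps)d/n),\qquad G^*\sim\G(n,(1+\eps)d/n),
\]
the graph $G$ is, conditionally on $U$, a uniformly random $d$-regular graph on $U$, and with probability $1-O(d^{-0.02})-o(1)$,
\[
G_*[U_*]\subseteq G\subseteq G^*\qquad\text{and}\qquad |U_*|\ge\bigl(1-e^{-\eps^2d/C}\bigr)n.
\]
\end{theorem}

Up to the value of $C$, both the range of $\eps$ and the size of the exceptional set are best possible. For fixed $d$ and $(1+\eps)d<c_d$, the graph $G^*$ a.a.s.\ has no $d$-regular subgraph. In general $U$ must omit the vertices of degree less than $d$ in $G^*$, whose expected proportion is $e^{-\Theta(\eps^2d)}$. If $\eps^2d>C\log n$, the exceptional set is empty. We then recover Proposition~\ref{p:KV} for $d\le\log^5n$, which includes the range left open by~\cite{GIM2}.

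The upper slice, which is the difficult one, reaches almost down to the core threshold.

\begin{theorem}\label{thm:core}
There is an absolute constant $C$ such that the following hold.
\begin{enumerate}[(a)]
\item Let $C\le d\le\log^5n$ and $c_{d+2}+C\log d\le c\le\log^6n$. There is a coupling of $G^*\sim\G(n,c/n)$ with a random set $U$ and a uniformly random $d$-regular graph $G$ on $U$ such that, with probability $1-O(d^{-0.02})-o(1)$, we have $G\subseteq G^*$ and $|U|\ge(1-d^{-0.4})n$.
\item Fix $d\ge C$ and $c>c_{d+1}$, and let $K$ be the $(d+1)$-core of $\G(n,c/n)$. Let $\mathcal A$ be any isomorphism-invariant property that holds a.a.s.\ for $\G(n,d)$. Then a.a.s.\ either $d|V(K)|$ is odd, or $K$ has a $d$-factor with property $\mathcal A$.
\end{enumerate}
\end{theorem}

In part (b), $d+1$ cannot be replaced by $d$. The $d$-core a.a.s.\ has a vertex of degree $d+1$ whose neighbours all have degree $d$, and so has no $d$-factor. The property $\mathcal A$ need not be monotone. For example, let $d$ be large and even, and let $\delta>0$. By~\cite{Fri,KW}, the $(d+1)$-core a.a.s.\ has a $d$-factor that decomposes into Hamilton cycles and whose nontrivial eigenvalues are all at most $2\sqrt{d-1}+\delta$ in absolute value. Packings of Hamilton cycles in cores were obtained by direct arguments in~\cite{KLS,Ana}.

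Our couplings succeed a.a.s.\ whenever $d\to\infty$. For fixed $d$ we do not remove the term $O(d^{-0.02})$ from the failure probability, although Theorem~\ref{thm:core}(b) has no such loss. We make no claim for small $d$. As in~\cite{GIP}, the configuration model is the bridge between the two models, and we now describe the intermediate results.

\subsection{Regular factors of the configuration model}

If a law $\nu$ has density $L$ with respect to $\mu$, let $\chi^2(\nu,\mu)=\ex_\mu(L-1)^2$. This quantity is convex in $\nu$, and by the Cauchy--Schwarz inequality
\begin{equation}\label{eq:chi}
d_{TV}(\nu,\mu)^2\le\chi^2(\nu,\mu),\qquad \nu(A)^2\le\bigl(1+\chi^2(\nu,\mu)\bigr)\mu(A)\quad\text{for every event }A.
\end{equation}
For a random multigraph $H$, let $H^\circ$ be $H$ with its vertex labels permuted uniformly at random.

Call a degree sequence $\D$ on $[n]$ \emph{$d$-admissible} if $dn$ is even, $d+1\le D_v\le\log^8n$ for all $v$, and the following holds for some $k\in\{d+1,d+2\}$ and some $\lambda$ with
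\[
d+0.9\sqrt{d\log d}\le\lambda\le\log^8n.
\]
The empirical distribution of $\D$ is within total variation distance $n^{-1/4}$ of the law of $\Po(\lambda)$ conditioned to be at least $k$.

\begin{theorem}\label{thm:factor}
Let $d$ be sufficiently large, let $\D$ be $d$-admissible, and let $K\sim\cP(\D)$. There are an event $\mathcal E$ of probability $1-o(1)$ and, on $\mathcal E$, a $d$-factor $H$ of $K$ such that, conditionally on $\mathcal E$,
\[
\chi^2\bigl(H^\circ,\cP(n,d)\bigr)=O(d^{-0.04}).
\]
\end{theorem}

Exposing a pair of $K$ and deleting it leaves the other pairs uniform. Such deletions bring the degrees close to $d$, but do not make them exactly equal, since the second end of each pair is random. We therefore go slightly too far, so that the unexposed degrees are typically about $d-d^{0.45}$. We then put back a set $M$ of exposed edges that makes every degree exactly $d$. We have little control over $M$, and the next result shows that little is needed.

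\subsection{Hiding a sparse multigraph}

An \emph{arc} is an edge together with one of its two orientations. For $a\in[0,\infty)^n$, call a random multigraph $M$ on $[n]$ \emph{$a$-spread} if the following holds for all $j\ge1$ and all vertices $u_1,v_1,\dots,u_j,v_j$. The expected number of sequences of $j$ arcs of $M$, on distinct edges, whose $i$th arc goes from $u_i$ to $v_i$, is at most $\prod_i(a_{u_i}a_{v_i}/n)$. This is a weighted form of the spread condition of~\cite{FKNP}. Write $\|a\|_q=(n^{-1}\sum_v|a_v|^q)^{1/q}$.

\begin{theorem}\label{thm:hide}
There is an absolute constant $C$ such that the following holds. Let $dn$ be even, and let $M$ be an $a$-spread random multigraph with a deterministic degree sequence $(f_v)$. Suppose that $f_v\le\min\{d,a_v\sqrt d\}$ for all $v$ and that $\|a\|_4^4\le d/C$. Let $H$ be the superposition of $M$ and an independent copy of $\cP((d-f_v)_v)$. Then
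\[
\chi^2\bigl(H^\circ,\cP(n,d)\bigr)\le C\|a\|_4^4/d.
\]
\end{theorem}

The proof uses an orthogonal decomposition in the spirit of Janson~\cite{Jan}. Regularity and symmetry together eliminate all subgraphs with a vertex of degree one. This is the reason why only cycles appear in the small subgraph conditioning method (see~\cite{Wor}), and here we use it for subgraphs of every size.

\subsection{Simple graphs and the lower slice}

When $d$ grows we cannot afford to condition on simplicity. Instead we remove loops and double edges with a few sprinkled edges.

\begin{theorem}\label{thm:simple}
There is an absolute constant $C$ such that for $C\le d\le\log^8n$ there is a coupling of $G\sim\G(n,d)$ with independent $P\sim\cP(n,d)$ and $R\sim\G(n,C(\log d)/n)$ in which $\pr(G\subseteq P\cup R)=1-O(1/d)-o(1)$.
\end{theorem}

The lower slice follows the edge-by-edge coupling of~\cite{KV,DFRS}, with the exceptional vertices recorded along the way.

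\begin{theorem}\label{thm:lower}
There is an absolute constant $C$ such that the following holds for $C\le d\le\log^8n$ and $C\sqrt{(\log d)/d}\le\eps\le1$. There are a coupling of $G\sim\G(n,d)$ with $G_*\sim\G(n,(1-\eps)d/n)$ and a random set $U_*$ such that, with probability $1-O(1/d)-o(1)$, we have $G_*[U_*]\subseteq G$ and $|U_*|\ge(1-e^{-\eps^2d/C})n$.
\end{theorem}

\section{Tools}

Throughout, $d$ exceeds a large absolute constant. Constants in $O(\cdot)$ are absolute, $\tO(\cdot)$ hides powers of $\log n$, and $o(1)$ refers to $n\to\infty$, uniformly in the other parameters. A loop adds two to the degree of its vertex. We write $e(S)$ for the number of edges inside $S$, and $e(S,T)$ for the number of arcs from $S$ to $T$.

We use the bound $\pr(\Po(\lambda)\le\lambda-y)\le e^{-y^2/2\lambda}$. We also use that a binomial or Poisson variable of variance at most $m$, where $m\ge1$, deviates from its mean by $O(\sqrt m)$ in $L^q$ for each fixed $q$. Put $a(S)=\sum_{v\in S}a_v$. If $M$ is $a$-spread, then
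\begin{equation}\label{eq:spread}
\pr(\text{at least $m$ edges of $M$ can be oriented from $S$ to $T$})\le\frac1{m!}\Bigl(\frac{a(S)a(T)}n\Bigr)^m.
\end{equation}

\begin{theorem}[Tutte~\cite{Tut}]\label{thm:tutte}
A multigraph $G$ has a spanning subgraph with degrees $(g_v)$ if and only if, for all disjoint vertex sets $S,T$,
\[
\sum_{v\in S}g_v+\sum_{v\in T}(\deg v-g_v)-e(S,T)\ge\operatorname{odd}(S,T).
\]
Here $\operatorname{odd}(S,T)$ counts the components $W$ of $G-S-T$ for which $\sum_{v\in W}g_v+e(W,T)$ is odd.
\end{theorem}

Let $\lambda_k$ attain the minimum defining $c_k$. It is the point at which the ratio
\[
\frac{\pi_k(\lambda)}{\lambda\,\pr(\Po(\lambda)=k-2)}=\sum_{j\ge0}\frac{(k-2)!\,\lambda^j}{(k-1+j)!}
\]
equals one. This ratio is increasing in $\lambda$. By Stirling's formula it equals $k^{(\alpha^2-1)/2+o_k(1)}$ at $\lambda=k+\alpha\sqrt{k\log k}$, for fixed $\alpha>0$. Hence
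\begin{equation}\label{eq:lambdak}
\lambda_k=k+(1+o_k(1))\sqrt{k\log k}.
\end{equation}

Let $\cQ(n,c)$ be the multigraph on $[n]$ with $\Po(cn/2)$ edges, all of whose ends are independent and uniform. The multiplicities of the pairs $uv$ are independent $\Po(c/n)$ variables, so the underlying simple graph can be coupled inside $\G(n,c/n)$. Given its degrees, $\cQ(n,c)$ is a configuration model. For fixed parameters the next lemma is well known. We include the argument of Kim~\cite{Kim} and of Janson and \L uczak~\cite{JL} because our parameters may grow.

\begin{lemma}\label{lem:core}
Let $3\le k\le\lambda_0\le c\le\log^6n$ and $c\,\pi_k(\lambda_0)\ge\lambda_0+1/\log n$. Let $K$ be the $k$-core of $\cQ(n,c)$.
\begin{enumerate}[(a)]
\item Given its vertex set and degree sequence $\D$, the core $K$ is distributed as $\cP(\D)$.
\item A.a.s.\ $K$ has maximum degree at most $\log^7n$, and there is $\lambda\in[\lambda_0,c]$ such that $K$ has $n\pr(\Po(\lambda)=j)+\tO(n^{0.6})$ vertices of degree $j$ for every $j\ge k$.
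\item For $y>0$, the probability that more than $yn$ vertices lie outside $K$ is at most $2\pr(\Po(\lambda_0)<k)/y+o(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Reveal the degrees and give the points independent uniform labels in $[0,1]$. Let $D_v(x)$ count the points of $v$ with label less than $x$. Start with the cut-off $x=1$. While some vertex has between $1$ and $k-1$ unmatched points, choose one of these points without looking at the labels. Lower the cut-off to the largest label of any other unmatched point, and match the two points. Given the past, the labels of the unmatched points are independent and uniform on $[0,x]$, so each partner is uniform.

A vertex with $D_v(x)\ge k$ has exactly $D_v(x)$ unmatched points. When the algorithm stops, at $x^*$ say, all other vertices have none. Thus $K$ is a uniform pairing with degrees $D_v(x^*)$ on the set $\{v:D_v(x^*)\ge k\}$. This proves (a).

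A.a.s.\ all degrees are at most $\log^7n$ and there are $L_0=cn+\tO(n^{0.6})$ points. Also, a.a.s.\ for all $x$ and $j$,
\begin{equation}\label{eq:unif}
|\{v:D_v(x)\ge j\}|=n\pr(\Po(cx)\ge j)+\tO(n^{0.6}).
\end{equation}
Indeed, for $x\in n^{-1}\mathbb Z$ this follows from the bounded differences inequality, since each labelled edge affects the count by at most two. Monotonicity extends it to all $x$.

The decrements of $\log x$ are independent exponential variables with rates $L_0-1,L_0-3,\dots$. Put $x_0=\lambda_0/c$. By Kolmogorov's inequality, a.a.s., if the algorithm is still running when the cut-off passes $x_0$, then $cnx_0^2+\tO(n^{0.6})$ points are unmatched at that moment. By~\eqref{eq:unif}, the vertices with $D_v(x_0)\ge k$ alone have $n\lambda_0\pi_k(\lambda_0)+\tO(n^{0.6})$ unmatched points. Comparing the two counts gives $c\,\pi_k(\lambda_0)\le\lambda_0+\tO(n^{-0.4})$, contrary to the hypothesis. So a.a.s.\ $x^*\ge x_0$, and (b) holds with $\lambda=cx^*$.

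On this event, every vertex outside $K$ has $D_v(x_0)<k$. Since $D_v(x_0)$ dominates $\Po((1-1/n)\lambda_0)$, part (c) follows from Markov's inequality.
\end{proof}

\section{Proof of Theorem~\ref{thm:hide}}

\subsection{Harmonic functions on pairings}

Let $X=[n]\times[d]$ be the set of points, let $N=dn$, and let $P$ be a uniform pairing of $X$. A \emph{$k$-matching} is a set $F$ of $k$ disjoint pairs, and $V(F)$ is its set of points. Let $p_j(m)=\prod_{i<j}(m-2i-1)^{-1}$ for $2j\le m$, and $p_j(m)=0$ otherwise. This is the probability that a uniform pairing of $m$ points contains a given $j$-matching.

A real function $\phi$ on $k$-matchings, where $k\ge1$, is \emph{harmonic} if
\[
\sum_{y\notin V(F)\cup\{x\}}\phi(F\cup\{xy\})=0
\]
for every $(k-1)$-matching $F$ and every point $x\notin V(F)$. Put
\[
|\phi|^2=\sum_F\phi(F)^2,\qquad \hat\phi(P)=\sum_{F\subseteq P,\ |F|=k}\phi(F).
\]
The resulting decomposition is classical (see~\cite{FL}), and we prove what we need.

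\begin{lemma}\label{lem:harm}
Let $\phi$ be harmonic on $k$-matchings.
\begin{enumerate}[(a)]
\item For every matching $M$, with $W=V(M)$,
\[
\ex(\hat\phi(P)\mid M\subseteq P)=\sum_{F:\,V(F)\subseteq W}\phi(F)\sum_{F'\subseteq F\cap M}p_{k-|F'|}(N-|W|).
\]
\item $\ex\hat\phi^2\ge N^{-k}|\phi|^2$.
\item Every function $L$ on pairings can be written uniquely as $L=\ex L+\sum_{k\ge1}\hat\phi_k$, with $\phi_k$ harmonic on $k$-matchings. The summands are orthogonal.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The left side equals $\sum_{F'\subseteq M}p_{k-|F'|}(N-|W|)\sum_{F''}\phi(F'\cup F'')$, where $F''$ ranges over the matchings of size $j=k-|F'|$ on $X\setminus W$. Fix $F'$ and list the points of $F''$ as an ordered $2j$-tuple. Let $S_i$ be the sum of $\phi$ over tuples of distinct points whose first $i$ entries lie in $W\setminus V(F')$ and whose other entries lie outside $W$. Harmonicity in entry $i+1$ gives $S_i+S_{i+1}=0$. Hence $S_0=S_{2j}$, so we may let $F''$ range over the matchings on $W\setminus V(F')$ instead.

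(b) Apply (a) with $M$ a $k$-matching and regroup the terms:
\[
\ex\hat\phi^2=p_k(N)\sum_{|W|=2k}\ \sum_{F':\,V(F')\subseteq W}p_{k-|F'|}(N-2k)\Bigl(\sum_{F\supseteq F',\ V(F)=W}\phi(F)\Bigr)^2.
\]
All terms are nonnegative, and those with $|F'|=k$ contribute $p_k(N)|\phi|^2$.

(c) Let $V_k$ be the span of the indicators $\mathbf 1_{\{F\subseteq P\}}$ with $|F|\le k$. Then $V_{N/2}$ contains every function. By (a), $\hat\phi$ is orthogonal to $V_{k-1}$. Among functions on $k$-matchings, the orthogonal complement of the harmonic ones is spanned by the indicators of the families $\{F\cup\{xy\}:y\}$. The map $\phi\mapsto\hat\phi$ sends such an indicator to $\mathbf 1_{\{F\subseteq P\}}\in V_{k-1}$. So $V_k$ is the orthogonal sum of $V_{k-1}$ and the image of the harmonic functions. Uniqueness follows from (b).
\end{proof}

\subsection{Eliminating leaves}

Taking $C\ge256$, the hypotheses give $\sum_vf_v\le n\sqrt d\,\|a\|_4\le N/4$. Replace each $a_v$ by $a_v+\|a\|_4$. This preserves spreadness, at most doubles $\|a\|_4$, and ensures that $\|a\|_1\le2a_v$ for all $v$. Put $A=\|a\|_4^4$ for the new weights.

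Regard $M$ as a perfect matching of a fixed set $W\subseteq X$ with $f_v$ points in bin $v$, and regard $H$ as its uniform completion to a pairing. Let $\Gamma$ be the group generated by the permutations of the bins and the permutations within bins. Let $L$ be the density, with respect to $P$, of the image of $H$ under a uniformly random element of $\Gamma$. It suffices to bound $\ex(L-1)^2=\sum_k\ex\hat\phi_k^2$, where the $\phi_k$ are given by Lemma~\ref{lem:harm}(c).

Fix $k$ and write $\phi=\phi_k$. By uniqueness, $\phi$ is $\Gamma$-invariant. Hence
\[
\ex\hat\phi^2=\ex(L\hat\phi)=\ex\,\hat\phi(H).
\]
This vanishes if $2k>|W|$, by Lemma~\ref{lem:harm}(a). So assume $2k\le|W|\le N/4$. Then $p_j(N-|W|)\le(2/N)^j$ for $j\le k$.

List the points of a $k$-matching as an ordered $2k$-tuple, which can be done in $2^kk!$ ways. By invariance, $\phi$ depends only on the corresponding tuple $\bv\in[n]^{2k}$ of vertices, and indeed only on which entries of $\bv$ are equal. All sums below are over tuples in which no vertex occurs more than $d$ times. Put $a(\bv)=\prod_ia_{v_i}$.

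In Lemma~\ref{lem:harm}(a), consider a pair of $F$ joining bins $u$ and $v$. If it belongs to $F'$, it contributes a factor at most $a_ua_v/n$ in expectation, by spreadness. Otherwise it contributes at most $2f_uf_v/N\le2a_ua_v/n$. Therefore
\begin{equation}\label{eq:l1}
\ex\hat\phi^2\le\frac{(3/n)^k}{2^kk!}\,\Sigma_0,\qquad\text{where }\Sigma_0=\sum_\bv a(\bv)|\phi(\bv)|.
\end{equation}

We claim that
\begin{equation}\label{eq:l2}
\Sigma_0\le25^k(4eknA)^{k/2}\Bigl(\sum_\bv\phi(\bv)^2\Bigr)^{1/2}.
\end{equation}
If $k>n/4$, this follows from the Cauchy--Schwarz inequality, since $\sum_\bv a(\bv)^2\le(n^2A)^k\le(4knA)^k$.

Let $k\le n/4$. Call an entry of $\bv$ a \emph{leaf} if its vertex occurs only once. Let $\Sigma_i$ be the part of $\Sigma_0$ coming from tuples with no leaf among the first $i$ entries. Fix all entries but the $i$th. Let $S$ be the set of their vertices, with multiplicities $m_u$. Write $\phi(u)$ for the value of $\phi$ when the $i$th entry is $u$. It takes one value $\phi_*$ for all $u\notin S$, and harmonicity reads
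\[
d(n-|S|)\phi_*+\sum_{u\in S:\,m_u<d}(d-m_u)\phi(u)=0.
\]
As $|S|\le n/2$, we obtain
\[
\sum_{u\notin S}a_u|\phi_*|\le2\|a\|_1\sum_{u\in S:\,m_u<d}|\phi(u)|\le4\sum_{u\in S:\,m_u<d}a_u|\phi(u)|.
\]
Moving a leaf onto a vertex of $S$ creates no new leaf. Hence $\Sigma_{i-1}\le5\Sigma_i$, and so $\Sigma_0\le25^k\Sigma_{2k}$. Finally, use $e^y-y\le e^{y^2}$ and take $z^2=k/(nA)$:
\[
\sum_{\bv\text{ without leaves}}a(\bv)^2\le\frac{(2k)!}{z^{2k}}\prod_v\bigl(e^{a_v^2z}-a_v^2z\bigr)\le\frac{(2k)!}{z^{2k}}\,e^{z^2nA}\le(4eknA)^k.
\]
The Cauchy--Schwarz inequality applied to $\Sigma_{2k}$ gives~\eqref{eq:l2}.

Each $\bv$ arises from at least $(d/e)^{2k}$ tuples of points, because $d(d-1)\cdots(d-m+1)\ge(d/e)^m$ for $m\le d$. With Lemma~\ref{lem:harm}(b), this gives
\[
\sum_\bv\phi(\bv)^2\le(e/d)^{2k}\,2^kk!\,(dn)^k\,\ex\hat\phi^2.
\]
Combining this with~\eqref{eq:l1}, \eqref{eq:l2} and $k^k\le e^kk!$, we get
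\[
\ex\hat\phi^2\le(C_0A/d)^{k/2}\bigl(\ex\hat\phi^2\bigr)^{1/2},\qquad C_0=2\cdot75^2e^4.
\]
Thus $\ex\hat\phi_k^2\le(C_0A/d)^k$. Summing over $k\ge1$ proves the theorem with $C=32C_0$. \qed

\section{Proof of Theorem~\ref{thm:factor}}

Throughout this section,
\[
s=d^{0.45},\qquad \xi=d^{0.44},\qquad q=5000.
\]

\subsection{Three rounds of exposure}

We expose pairs of $K$ in three rounds, with ceilings $t_1,t_2,t_3$ defined below. Let $r_v^{(i)}$ be the number of unexposed points of $v$ after round $i$, so that $r^{(0)}_v=D_v$. In round $i$, each vertex $v$ marks its first $(r_v^{(i-1)}-t_i)^+$ unexposed points, and every pair containing a marked point is exposed. Let $I_i$ be the set of points marked in round $i$, and let $J_i$ be the set of their unmarked partners. We call $(I_i,J_i)_{i\le3}$ the \emph{profile}.

Given the profile, the pairs of round $i$ form a uniform perfect matching of $I_i\cup J_i$ with no pair inside $J_i$. The unexposed pairs form a uniform pairing of the remaining points. These four matchings are independent.

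The degrees are modelled by a Markov chain. Let $\sr_0$ be $\Po(\lambda)$ conditioned to be at least $k$, with $\lambda,k$ as in the definition of admissibility. Put $m_i=\ex\,\sr_i$, and given $\sr_{i-1}$ let
\[
\sr_i\sim\Bin\bigl(\min\{\sr_{i-1},t_i\},\rho_i\bigr),\qquad\text{where }\rho_i=\ex\min\{\sr_{i-1},t_i\}/m_{i-1}.
\]
The ceilings are
\[
t_1=\Bigl\lceil\sqrt{(d+d^{0.51})m_0}\Bigr\rceil,\qquad t_2=\Bigl\lceil\sqrt{(d+s)m_1}\Bigr\rceil,\qquad t_3=d-2,
\]
except that if $\lambda\le d+2d^{0.51}$ we omit round 1 and put $\sr_1=\sr_0$.

Vertex $v$ needs $f_v=d-r_v^{(3)}\ge2$ exposed edges to reach degree $d$. It has at least $f_v+1$ exposed points, since $D_v\ge d+1$. We \emph{flag} all its points exposed in round 3 and, if necessary, further exposed points, so that it has exactly
\[
x_v=r_v^{(2)}-r_v^{(3)}+(d+1-r_v^{(2)})^+\ge f_v+1
\]
flagged points. The choice is made using the profile only. Let $B$ be the multigraph of exposed pairs that contain a flagged point. Then
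\begin{equation}\label{eq:slack}
2\le f_v\le\deg_B(v)-1\qquad\text{for every }v.
\end{equation}

Call $v$ \emph{typical} if $|r_v^{(2)}-(d+s)|\le\xi$ and $|r_v^{(3)}-(d-s)|\le\xi$. Let $Y$ be the set of the other vertices. A typical vertex has flagged points only in round 3. Finally, let
\[
b_v^{(i)}=r_v^{(i-1)}-r_v^{(i)},\qquad \hat b_v=\sum_i b_v^{(i)}/\|b^{(i)}\|_1,
\]
where the sum is over the rounds that take place.

\begin{lemma}\label{lem:profile}
A.a.s.\ the profile has the following properties.
\begin{enumerate}[(a)]
\item $|Y|\le3d^{-0.1}n$, and at most $d^{-21}n$ vertices have $f_v<s/2$.
\item $\|x\|_4=O(d^{0.48})$, $\|x\|_q=O(d^{0.5})$ and $\|\hat b\|_q=O(1)$.
\item Both $|I_3|$ and $|J_3|$ equal $(s+O(\xi))n$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first prove the corresponding statements for the chain, writing $\|\cdot\|_q$ for the $L^q$ norm. For each round we may take $\sr_i^+\sim\Bin(t_i,\rho_i)$, independent of $\sr_{i-1}$, such that
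\begin{equation}\label{eq:plus}
\sr_i^+-(t_i-\sr_{i-1})^+\le\sr_i\le\sr_i^+.
\end{equation}
We have $\pr(\Po(\lambda)\ge k)\ge1/2$. Hence $\|\sr_0-\lambda\|_q=O(\sqrt\lambda)$, and
\[
0\le m_0-\lambda=\frac{k\,\pr(\Po(\lambda)=k)}{\pr(\Po(\lambda)\ge k)}=O(\sqrt d).
\]
Also, $\sr_0$ stochastically dominates $\Po(\lambda)$.

\emph{Round 1.} Write $m_1=d+\mu$. We claim that
\begin{equation}\label{eq:r1}
0.9\sqrt{d\log d}\le\mu\le3d^{0.51},\quad \|\sr_1-m_1\|_q=O(\sqrt d),\quad \pr(\sr_1<d+\mu/2+s)\le d^{-0.1}.
\end{equation}
If the round is omitted, only the last assertion needs proof. In this case $\lambda-(d+\mu/2+s)\ge0.45\sqrt{d\log d}-O(\sqrt d)$. The Poisson tail bound applies, because $0.45^2/2>0.1$.

Otherwise put $\tau=d+d^{0.51}$. Then
\[
\lambda-t_1\ge\lambda-(\tau+m_0)/2-1\ge(\lambda-\tau)/3,\qquad (\lambda-\tau)^2/\lambda\ge d^{0.02}/2.
\]
So $\pr(\sr_0<t_1)\le\exp(-d^{0.01})$. It follows that $t_1\rho_1=\tau+O(1)$ and $\|\sr_1-\sr_1^+\|_q=O(1)$. This gives $\mu=d^{0.51}+O(1)$ and the moment bound in~\eqref{eq:r1}. The tail bound follows from Markov's inequality. Moreover, $\sr_0-\sr_1$ has mean at least $\lambda-\tau-O(1)\ge\sqrt\lambda$, and it deviates from its mean by $O(\sqrt\lambda)$ in $L^q$.

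\emph{Round 2.} We have $t_2\le d+\mu/2+s\le m_1$. By~\eqref{eq:r1} and H\"older's inequality, $(t_2-\sr_1)^+$ has $L^q$ norm $O(\sqrt d)$ and mean $O(d^{0.41})$. Hence $t_2\rho_2=d+s+O(d^{0.41})$. The variance of $\sr_2^+$ is at most $t_2-t_2\rho_2=O(d^{0.51})$. With~\eqref{eq:plus}, we get
\begin{equation}\label{eq:r2}
\|\sr_2^+-(d+s)\|_q=O(d^{0.41}),\quad \|\sr_2-d\|_q=O(\sqrt d),\quad m_2=d+s+O(d^{0.41}).
\end{equation}
In particular, $\sr_1-\sr_2$ has mean $\mu-O(s)\ge\sqrt d$, and it deviates from its mean by $O(\sqrt d)$ in $L^q$.

\emph{Round 3.} The number $(\sr_2-t_3)^+$ of marked points lies between $\sr_2-t_3$ and $(\sr_2^+-t_3)^+$. By~\eqref{eq:r2}, it has mean $s+O(d^{0.41})$ and $L^q$ norm $O(s)$. Thus $1-\rho_3=(s+O(d^{0.41}))/m_2$, and
\begin{equation}\label{eq:r3}
\|\sr_3^+-(d-s)\|_q=O(d^{0.41}).
\end{equation}
The number $\min\{\sr_2,t_3\}-\sr_3$ of unmarked points exposed has mean $\rho_3(1-\rho_3)m_2=s+O(d^{0.41})$, and is at most $t_3-\sr_3^+$. This gives (c), and also $\|\sr_2-\sr_3\|_q=O(s)$.

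In every round, therefore, the $L^q$ norm of $\sr_{i-1}-\sr_i$ is at most a constant times its mean. This is the bound on $\hat b$.

By~\eqref{eq:r2}, \eqref{eq:r3} and Markov's inequality, outside an event of probability $d^{-22}$ we have $|\sr_2^+-(d+s)|\le\xi$ and $|\sr_3^+-(d-s)|\le\xi$. In that case $d-\sr_3\ge s/2$. If also $\sr_1\ge t_2$, then $\sr_2=\sr_2^+$ and $\sr_3=\sr_3^+$, so the chain is typical. This gives (a). The variable $(d+1-\sr_2)^+$ has $L^q$ norm $O(\sqrt d)$ and vanishes when the chain is typical. By H\"older's inequality its $L^4$ norm is $O(d^{0.48})$. This gives the bounds on $x$.

It remains to pass from the chain to the profile. We claim that a.a.s.\ the empirical distribution of $(r_v^{(0)},\dots,r_v^{(i)})$ is within total variation distance $\tO(n^{-1/4})$ of the law of $(\sr_0,\dots,\sr_i)$. For $i=0$ this is admissibility. Suppose that it holds for $i-1$. Then at least $n$ points are unexposed before round $i$, and the proportion $\rho$ of them that remain unmarked is $\rho_i+\tO(n^{-1/4})$. Reveal one at a time the partners of the $\tO(1)$ unmarked points of two given vertices. We see that their new degrees are within distance $\tO(1/n)$ of independent variables $\Bin(\min\{r_v^{(i-1)},t_i\},\rho)$. So the number of vertices with any given history has variance $\tO(n)$. There are $\tO(1)$ histories, and Chebyshev's inequality proves the claim.

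All degrees are $\tO(1)$, and $\sr_0$ exceeds $\log^9n$ with superpolynomially small probability. Hence all the above probabilities and moments transfer with additive error $\tO(n^{-1/4})$.
\end{proof}

\subsection{Properties of the flagged multigraph}

From now on we condition on a profile satisfying Lemma~\ref{lem:profile}. Define
\[
a_v=5\bigl(d^{-0.24}x_v+d^{0.24}\hat b_v\bigr).
\]
Then
\begin{equation}\label{eq:a}
\|a\|_4=O(d^{0.24}),\qquad \|a\|_q=O(d^{0.26}),\qquad f_v\le a_v\sqrt d.
\end{equation}

\begin{lemma}\label{lem:Bspread}
The multigraph $B$ is $a$-spread.
\end{lemma}

\begin{proof}
We first show that $m$ prescribed pairs all occur in round $i$ with probability at most $(4e/|I_i|)^m$. Test first the pairs that meet $J_i$, and then those inside $I_i$. By symmetry among the remaining points of $I_i$, the probability is at most the reciprocal of a product of $m$ distinct positive integers, the $j$th of which is at least $|I_i|-2j+1$. If $m\le|I_i|/4$, every factor is at least $|I_i|/2$. Otherwise the product is at least $m!\ge(|I_i|/4e)^m$.

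Now $|I_i|\ge n\|b^{(i)}\|_1/2$. At most $x_ub_v^{(i)}+b_u^{(i)}x_v$ ordered pairs of points of round $i$ go from $u$ to $v$ and contain a flagged point. The rounds are independent. So each prescribed arc from $u$ to $v$ contributes a factor at most $8e(x_u\hat b_v+\hat b_ux_v)/n\le a_ua_v/n$.
\end{proof}

\begin{lemma}\label{lem:B}
A.a.s.\ $B$ has the following properties.
\begin{enumerate}[(a)]
\item Every nonempty set $W$ with $|W|\le d^{-20}n$ has $e(W)<\frac65|W|$.
\item At most $2d^{-21}n$ vertices $v$ have $e(\{v\},Y)\ge\xi$.
\item All sets $S,T$ of typical vertices satisfy $e(S,T)\le2s|S||T|/n+0.01s(|S|+|T|)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $|W|=w$, then $a(W)\le w(n/w)^{1/24}\|a\|_{24}\le w(n/w)^{1/24}d^{0.27}$. By~\eqref{eq:spread}, the probability that some set of size $w\le d^{-20}n$ violates (a) is at most
\[
\Bigl(\frac{en}w\Bigr)^w\Bigl(e\,d^{0.54}\Bigl(\frac wn\Bigr)^{11/12}\Bigr)^{6w/5}\le\Bigl(d\Bigl(\frac wn\Bigr)^{0.1}\Bigr)^w\le\Bigl(\frac wn\Bigr)^{0.05w}.
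\]
The sum over $w$ is $o(1)$.

(b) By~\eqref{eq:a}, at most $d^{-22}n$ vertices have $a_v>d^{0.27}$. Also $a(Y)\le n(|Y|/n)^{3/4}\|a\|_4=O(d^{0.165}n)$. If (b) fails, there is a set $S$ of $w=\lceil d^{-21}n\rceil$ vertices with $a_v\le d^{0.27}$ such that at least $m=\lceil\xi w/2\rceil$ edges can be oriented from $S$ to $Y$. As $a(S)a(Y)/n=O(d^{0.435}w)$, inequality~\eqref{eq:spread} bounds the probability of this by $(ed^{21})^w2^{-m}=o(1)$.

(c) Edges of $B$ between typical vertices come from round 3. Each typical vertex has $s+O(\xi)$ points in each of $I_3$ and $J_3$. By the first step in the proof of Lemma~\ref{lem:Bspread}, a set of $w$ typical vertices spans at least $m=\lceil sw/200\rceil$ edges with probability at most
\[
\frac{(3sw)^{2m}}{m!}\Bigl(\frac{8e}{sn}\Bigr)^m\le\Bigl(\frac{C_1w}n\Bigr)^m,
\]
where $C_1$ is an absolute constant. Put $\delta=1/(2C_1)$. A union bound shows that a.a.s.\ this happens for no set of size at most $\delta n$. Since $e(S,T)\le2e(S\cup T)$, this proves (c) when $|S\cup T|\le\delta n$.

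For larger sets, note that only $O(\xi n)$ pairs lie inside $I_3$, by Lemma~\ref{lem:profile}(c). The number of pairs with their $I_3$-point in $S$ and their $J_3$-point in $T$ is hypergeometric, with mean $s|S||T|/n+O(\xi n)$. By Hoeffding's inequality, it exceeds its mean by $\delta sn/300$ with probability $e^{-\Omega(sn)}$. The same holds with $S$ and $T$ interchanged. A union bound over the at most $4^n$ choices of $(S,T)$ completes the proof.
\end{proof}

\subsection{Restoring the degrees}

As in~\cite{PVW,CM}, the factor ultimately comes from Tutte's theorem. We first deal with the atypical vertices greedily.

\begin{lemma}\label{lem:M}
If $B$ has the properties in Lemma~\ref{lem:B}, then it has a spanning subgraph $M$ with degrees $(f_v)$.
\end{lemma}

\begin{proof}
Let $Z_0$ consist of the vertices with $f_v<s/2$ or $e(\{v\},Y)\ge\xi$. Then $|Z_0|\le3d^{-21}n$. Starting from $Z_0$, repeatedly add a vertex with at least two edges to the current set, and let $Z$ be the final set. A set of size $w$ in this process spans at least $2(w-|Z_0|)$ edges. By Lemma~\ref{lem:B}(a), we get $|Z|\le\frac52|Z_0|\le d^{-20}n$. Every vertex outside $Z$ has at most one edge to $Z$. We accept or reject the edges of $B$ in three phases.

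\emph{Phase 1: the vertices of $Z$.} We claim that every nonempty $W\subseteq Z$ contains a nonempty set $Q$ such that each vertex of $Q$ has degree at most two in $B[W]$ and at most one edge to $W\setminus Q$. We may take for $Q$ a vertex of degree at most one, a vertex of degree two with a loop, or two adjacent vertices of degree two. Suppose none of these exists, and let $n_2$ be the number of vertices of degree two in $B[W]$. Then $e(W)\ge2n_2$ and $2e(W)\ge3|W|-n_2$. This gives $e(W)\ge\frac65|W|$, a contradiction.

Remove such sets from $Z$ until nothing is left, and process them in the reverse order. When $Q$ is processed, accept all edges inside $Q$. At this point each $v\in Q$ has accepted degree at most two and at most one rejected edge. Its undecided edges all leave $Q$. By~\eqref{eq:slack}, we can decide them so that $v$ has accepted degree exactly $f_v$.

\emph{Phase 2: the vertices of $Y\setminus Z$.} Accept all edges inside $Y\setminus Z$. Each $v\in Y\setminus Z$ now has accepted degree at most $\xi+1\le s/2\le f_v$, and at most one rejected edge. Its undecided edges go to $V_0=[n]\setminus(Y\cup Z)$. Again we can decide them so that $v$ has accepted degree $f_v$.

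\emph{Phase 3: the vertices of $V_0$.} The undecided edges are those of $B_0=B[V_0]$. Each $v\in V_0$ is typical and has at most $\xi+1$ edges leaving $V_0$. So it has degree $2s+O(\xi)$ in $B_0$, and its remaining demand is $g_v=s+O(\xi)$. The sum of the $g_v$ is even, because $\sum_vf_v=dn-\sum_vr_v^{(3)}$ is even.

By Lemma~\ref{lem:B}(c), a set $W\subseteq V_0$ with $|W|\le n/2$ has $e(W,W)\le1.02s|W|$. It therefore sends at least $0.9s|W|$ edges to $V_0\setminus W$. In particular $B_0$ is connected, and the condition of Theorem~\ref{thm:tutte} holds for $S=T=\emptyset$.

Now let $S,T\subseteq V_0$ be disjoint, with $w=|S|+|T|\ge1$. Every component of $B_0-S-T$, with at most one exception, sends at least $0.9s$ edges to $S\cup T$. Hence $\operatorname{odd}(S,T)\le1+4w$. By Lemma~\ref{lem:B}(c), $e(S,T)\le0.51sw$. So the left side of Tutte's condition is at least
\[
(s-O(\xi))w-0.51sw\ge0.4sw\ge1+4w.
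\]
Thus $B_0$ has a subgraph with degrees $(g_v)$, and we accept its edges.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:factor}]
Let $\mathcal E$ be the event that the conclusions of Lemmas~\ref{lem:profile} and~\ref{lem:B} hold. On $\mathcal E$, choose $M$ as in Lemma~\ref{lem:M}, as a function of the exposed pairs. Let $H$ consist of $M$ and the unexposed pairs. Then $H$ is a $d$-factor of $K$.

Given a profile satisfying Lemma~\ref{lem:profile}, the event $\mathcal E$ has probability at least $1/2$. By Lemma~\ref{lem:Bspread}, conditionally on the profile and on $\mathcal E$, the multigraph $M\subseteq B$ is $\sqrt2a$-spread. Its degrees are determined by the profile, and the unexposed pairs form an independent copy of $\cP((d-f_v)_v)$. By Theorem~\ref{thm:hide} and~\eqref{eq:a}, the conditional law of $H^\circ$ has $\chi^2$-divergence $O(d^{0.96}/d)$ from $\cP(n,d)$. Averaging over profiles and using convexity completes the proof.
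\end{proof}

\section{Proof of Theorem~\ref{thm:simple}}

Put $N=dn$, $h=\lceil0.6\log_2n\rceil$, $\ell=2h$ and $\sigma=1000\log d$, and let $R\sim\G(n,\sigma/n)$. Call a loop or a double edge of $P$ a \emph{defect}. By the first moment method, with probability $1-O(1/d)-o(1)$ there are at most $d^3$ defects, no two share a vertex, and there is no edge of higher multiplicity. We condition on $P\in\Omega_{i,j}$, the set of such pairings with $i$ loops and $j$ double edges.

\subsection{A long switching}

We use a longer version of the switchings of McKay and Wormald~\cite{MW}. Order the loops and the double edges at random. From each defect choose a random oriented pair $uv$. For each defect also choose $\ell$ independent uniformly random oriented pairs $x_1y_1,\dots,x_\ell y_\ell$ of $P$, and replace these $\ell+1$ pairs by
\[
ux_1,\ y_1x_2,\ \dots,\ y_{\ell-1}x_\ell,\ y_\ell v.
\]
Every $P\in\Omega_{i,j}$ admits the same number of choices. Each new pair contains a uniformly random point. So all but a proportion $\tO(1/n)$ of the choices use distinct pairs and produce a simple pairing.

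Conversely, a simple pairing can be produced in at most
\[
\Lambda=\bigl(N^\ell(d-1)\bigr)^i\bigl(N^\ell(d-1)^2\bigr)^j
\]
ways. For a loop, we specify two points $u,v$ in one bin. For a double edge, we specify the oriented pair that remains, and one further point in each of its bins. In both cases $x_1$ and $y_\ell$ are the partners of $u$ and $v$, and it remains to specify the $\ell-1$ oriented pairs $y_rx_{r+1}$.

Each restored pair $x_ry_r$ contains a point of one of these freely chosen pairs. So all but a proportion $\tO(1/n)$ of the $\Lambda$ specifications use distinct pairs and lead to a member of $\Omega_{i,j}$. Hence the output of the switching is within total variation distance $o(1)$ of $\G(n,d)$.

\subsection{Finding the new edges in the sprinkled graph}

Select each pair of $P$ independently with probability $1/(2d)$. Let $\cF$ be the set of selected pairs that share no vertex with a defect or with another selected pair. A pair that avoids the vertices of the defects lies in $\cF$ with probability
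\[
\varrho=\frac1{2d}\Bigl(1-\frac1{2d}\Bigr)^{2d-2}\ge\frac1{2ed}.
\]
By Chebyshev's inequality, a.a.s.\ $|\cF|=\varrho N/2+O(n^{0.6})\ge n/12$. This remains true if we condition on $\tO(1)$ given pairs lying in $\cF$.

Let $L=\ell(i+j)$, and draw a uniformly random sequence of $L$ distinct pairs from $\cF$, with random orientations. Consider a sequence of $L$ oriented pairs of $P$ that avoid the vertices of the defects, no two of which share a vertex with a common pair. It is drawn with probability at least
\[
(1-o(1))\varrho^L\bigl(\varrho N+O(n^{0.6})\bigr)^{-L}=(1-o(1))N^{-L}.
\]
Almost all sequences are of this kind. So, up to total variation distance $o(1)$, we may use the sequence drawn from $\cF$ in the switching. It remains to draw it so that the new edges lie in $R$.

Orient the edges of $\cF$ at random, and split $\cF$ at random into two halves. For each defect, with chosen pair $uv$, grow a tree from the vertex of $u$ in the first half and a tree from the vertex of $v$ in the second half, as follows. Level 0 is the root. Suppose that level $r<h$ has $2^r$ vertices. Reveal the edges of $R$ from this level to the tails of all unused edges of the relevant half. Among the edges whose tail has a neighbour in level $r$, choose $2^{r+1}$ at random and declare them used. Attach each to a random such neighbour. Their heads form level $r+1$.

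No pair of vertices is examined twice, and at least $n/30$ edges of each half always remain unused. So the number of candidates at level $r$ is binomial with mean at least $\sigma2^r/31$. By Chernoff's bound, the step fails with probability at most $\exp(-\sigma2^r/250)$. There are at most $2d^3$ trees, so the total failure probability is $O(1/d)$.

For each defect, at least $n^{1.2}$ unexamined pairs of vertices join the last levels of its two trees. A.a.s., for every defect, $R$ contains one of them, and we choose one at random. This yields a path between the two roots that alternates between $R$ and $\cF$, begins and ends in $R$, and uses $\ell$ edges of $\cF$. Different defects use different edges of $\cF$.

Consider the group of vertex permutations that permute and reverse the edges of $\cF$ and fix all other vertices. It preserves the law of $R$ and commutes with our randomized procedure. It also acts transitively on sequences of $L$ distinct oriented edges of $\cF$. Hence, given $P$, $\cF$ and success, the sequence of edges of $\cF$ along the paths is uniform. If the procedure fails, we draw the sequence uniformly, independently of $R$.

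The output of the switching is thus within total variation distance $O(1/d)+o(1)$ of $\G(n,d)$. It is contained in $P\cup R$ whenever the procedure succeeds. A maximal coupling with $\G(n,d)$ completes the proof. \qed

\section{Proof of Theorem~\ref{thm:lower}}

Give the edges of $G\sim\G(n,d)$ independent exponential times of mean one, and reveal each edge at its time. Let $r_v(t)$ be the number of unrevealed edges at $v$, and put $r(t)=\sum_vr_v(t)$. Given the past, $G$ is uniform among the $d$-regular graphs containing the revealed edges. So an unrevealed pair $uv$ appears at a rate $\beta_{uv}(t)$ equal to the proportion of these graphs that contain it. We claim that
\begin{equation}\label{eq:rate}
\beta_{uv}\ge\bigl(1-\tO(1/n)\bigr)\,r_ur_v/r\qquad\text{whenever }r\ge n/2.
\end{equation}
Take a completion that does not contain $uv$. Choose unrevealed edges $ux$ and $vy$, and an unrevealed arc $zw$ whose ends are neither equal nor adjacent to any of $u,v,x,y$. Replace these three edges by $uv$, $xz$ and $yw$. There are at least $r_ur_v(r-O(d^2))$ such switchings, and each completion containing $uv$ arises at most $r^2$ times. This proves~\eqref{eq:rate}.

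Put $\eta=\eps/20$ and $g(t)=(e^{-t}-\eta e^{-t/4})^+$. Then $g$ vanishes after time $T=\frac43\log(1/\eta)$, and $e^T\le d$. Call $v$ \emph{good at time $t$} if $r_v(t')\ge dg(t')$ for all $t'\le t$. Let $U_*$ be the set of vertices that are good at time $T$.

The process $e^tr_v(t)$ is a martingale, and $r_v(t)\sim\Bin(d,e^{-t})$. If $v$ ceases to be good during $[j,j+1]$, this martingale drops below $d(1-\eta e^{3j/4})$ by time $j+1$. By the maximal form of Chernoff's bound, this has probability at most $\exp(-\eta^2de^{j/2}/(2e))$. Summing over $j\ge0$ gives $\pr(v\notin U_*)\le2e^{-\eta^2d/6}$. By Markov's inequality, with probability $1-O(1/d)$ at most $ne^{-\eta^2d/12}$ vertices lie outside $U_*$.

By Kolmogorov's inequality, a.a.s.
\begin{equation}\label{eq:window}
\tfrac12\le\frac{e^tr(t)}{dn}\le1+\tfrac\eta2\qquad\text{for all }t\le T.
\end{equation}
Call a pair \emph{active} at time $t$ if it is unrevealed, both its vertices are good, and~\eqref{eq:window} has held so far. By~\eqref{eq:rate}, every active pair satisfies
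\[
\beta_{uv}(t)\ge\alpha(t):=(1-\eta)\frac dn\,g(t)^2e^t.
\]
When an active pair is revealed, let it \emph{ring} with probability $\alpha(t)/\beta_{uv}(t)$. Let inactive pairs ring at rate $\alpha(t)$, using independent clocks. Every pair then rings with the deterministic intensity $\alpha(t)$, and no two ring simultaneously. So the rings form independent Poisson processes, and the pairs that ring form a copy $G'$ of $\G(n,p)$ with $p=1-\exp(-\int\alpha)$.

Since $g(t)^2e^t\ge e^{-t}-2\eta e^{-t/4}$, we have $\int\alpha\ge(1-\eta)(1-8\eta)d/n$. Hence $p\ge(1-\eps)d/n$. On the event~\eqref{eq:window}, a pair inside $U_*$ can ring only at or after the time it is revealed. So $G'[U_*]\subseteq G$, and thinning $G'$ gives $G_*$. \qed

\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:core}}

\subsection{The couplings}

Let $C_1$ be the constant of Theorem~\ref{thm:simple}. Given $c$, put $c'=c-3C_1\log d$ and $k=d+2$. Suppose that
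\begin{equation}\label{eq:hyp}
\lambda_0\ge d+0.9\sqrt{d\log d}\qquad\text{and}\qquad c'\pi_k(\lambda_0)\ge\lambda_0+\tfrac12.
\end{equation}
Take independent $Q\sim\cQ(n,c')$ and $R\sim\G(n,3C_1(\log d)/n)$. The simple graph underlying $Q\cup R$ can be coupled inside $G^*\sim\G(n,c/n)$.

Let $K$ be the $k$-core of $Q$. If $d|V(K)|$ is odd, delete a uniformly random vertex from $K$. A.a.s.\ this vertex lies on no multiple edge, so the minimum degree stays at least $d+1$. Let $U=V(K)$. By Lemma~\ref{lem:core}, $K$ is a configuration model given its degrees, and a.a.s.\ $|U|\ge n/3$ and its degree sequence is $d$-admissible. If $|U|<n/3$, we redefine $U=[n]$ and treat this as a failure.

Given $U$, the law of $Q$ is invariant under permutations of $U$. We may therefore apply the random relabelling in Theorem~\ref{thm:factor} to $Q$ as well. By that theorem and~\eqref{eq:chi}, there is a multigraph $P$, distributed given $U$ as the $d$-regular configuration model on $U$, such that
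\[
\pr(P\subseteq Q)=1-O(d^{-0.02})-o(1).
\]
The graph $R$ is independent of $(Q,U,P)$, and its edge probability is at least $C_1(\log d)/|U|$. Theorem~\ref{thm:simple}, applied on $U$, gives a uniformly random $d$-regular graph $G$ on $U$ with
\begin{equation}\label{eq:upper}
\pr(G\subseteq G^*)=1-O(d^{-0.02})-o(1).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:core}(a)]
Take $\lambda_0=\lambda_k$. For large $C$ we have $c'\ge c_k+1$, and $\pi_k(\lambda_k)=\lambda_k/c_k\ge1/2$. Together with~\eqref{eq:lambdak}, this gives~\eqref{eq:hyp}, and hence~\eqref{eq:upper}. Moreover, $\pr(\Po(\lambda_k)<k)\le d^{-0.45}$ by~\eqref{eq:lambdak}. So the bound on $|U|$ follows from Lemma~\ref{lem:core}(b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $c=(1+\eps)d$ and $\lambda_0=(1+\eps/2)d$. For large $C$ we have $c'\ge(1+0.9\eps)d$ and
\[
\pr(\Po(\lambda_0)<k)\le e^{-\eps^2d/13}\le d^{-2}.
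\]
So~\eqref{eq:hyp} holds, and with it~\eqref{eq:upper}. By Lemma~\ref{lem:core}(c), with probability $1-O(1/d)-o(1)$ at most $ne^{-\eps^2d/26}$ vertices lie outside the core. As $dn$ is even, a further vertex is deleted only if the core already misses one. Hence $n-|U|\le2ne^{-\eps^2d/26}$.

Given $U$, apply Theorem~\ref{thm:lower} to $G$. This gives a set $U_*\subseteq U$ and a binomial random graph on $U$ with edge probability $(1-\eps)d/|U|$. Thin this graph to edge probability $(1-\eps)d/n$, and add each pair not inside $U$ independently with the same probability. The result $G_*$ has law $\G(n,(1-\eps)d/n)$. With probability $1-O(1/d)-o(1)$ we have $G_*[U_*]\subseteq G$, and the two exceptional sets together have at most $ne^{-\eps^2d/C}$ vertices if $C$ is large.
\end{proof}

\subsection{Factors of the core}

\begin{proof}[Proof of Theorem~\ref{thm:core}(b)]
Let $Q\sim\cQ(n,c/(1-c/n))$. Conditioned on being simple, $Q$ is exactly $\G(n,c/n)$. The probability that it is simple tends to $e^{-c/2-c^2/4}>0$. So it suffices to show that, with probability only $o(1)$, $Q$ is simple, its $(d+1)$-core $K$ has $d|V(K)|$ even, and $K$ has no $d$-factor with property $\mathcal A$.

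Since $c>c_{d+1}$, Lemma~\ref{lem:core} applies with $k=d+1$ and $\lambda_0=\lambda_k$. By~\eqref{eq:lambdak}, a.a.s.\ $K$ has $n'\ge n/3$ vertices and, if $dn'$ is even, a $d$-admissible degree sequence. Condition on such a sequence, and let $\mathcal E$ and $H$ be given by Theorem~\ref{thm:factor}.

Let $\mathcal B$ be the set of simple $d$-regular graphs on $V(K)$ that do not have property $\mathcal A$. It is invariant under relabelling, and it has probability $o(1)$ under $\cP(n',d)$. By~\eqref{eq:chi}, $\pr(H\in\mathcal B\mid\mathcal E)=o(1)$. If $Q$ is simple, $\mathcal E$ holds and $H\notin\mathcal B$, then $H$ is a $d$-factor of $K$ with property $\mathcal A$.
\end{proof}

\end{document}
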